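\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Var}{\mathrm{Var}}

\title{Root-$n$ Two-Sample and Change-Point Inference\\ for Fr\'echet Means of Non-Euclidean Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Time series of random objects are often compared through their Fr\'echet means and variances. The self-normalized tests of \citet{jzs} do this under serial dependence, but miss differences in the mean of order below $n^{-1/4}$. We construct two-sample and change-point tests that reach the rate $n^{-1/2}$. Their null limit is pivotal and explicit on every bounded Polish metric space. Their power guarantee holds whenever the space satisfies a variance inequality, as Hadamard spaces do, and needs no entropy, smoothness or stationarity condition. A second test attains the same rate for the hypothesis that only the means agree. We also locate a change of size $\delta$ with error $O_p(\delta^{-2})$, even when the mean alone changes, and derive the limit law of the estimator. Both rates are optimal in every nontrivial space of this kind. We further show that a variance inequality for the true laws alone permits no rate at all, and that a root-$n$ test of the means alone must in general be conservative.
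\end{abstract}

\section{Introduction}

Distributions, networks, covariance matrices and trees are naturally treated as points of a metric space, where the Fr\'echet mean and variance replace the usual location and scale. For independent data, \citet{dm19,dm20} built two-sample and change-point tests on these quantities. \citet{jzs}, henceforth JZS, allowed serial dependence by means of self-normalization \citep{shao10}. Under a quadratic expansion of the squared distance, they derived null limits and local power.

The JZS tests detect variance differences of order $n^{-1/2}$. By their Theorem 3.2, however, the two-sample tests have no power against a difference in means that is polynomially smaller than $n^{-1/4}$. The reason is that their mean contrast is quadratic in the distance between the means. If it is rescaled to resolve distances of order $n^{-1/2}$, its null limit depends on the covariance operator even in a Hilbert space. JZS also left open how to test the means directly, how to locate a change in the mean alone, and how to obtain a rate and a limit law for the estimated location.

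The closest subsequent work is that of \citet{zzs}. For spaces of strong negative type, they test for a change in distribution by embedding the data in a Hilbert space and splitting the sample. Their test detects changes of size $\Delta\gg n^{-1/2}$, measured in the norm of the embedding rather than by the distance between Fr\'echet means. Their proved localization error is of order $\sqrt n/\Delta$; they point to a refinement discussed by \citet{zjs} for Euclidean data as a way to reduce it. For criterion-based inference on Fr\'echet means and mean sets, see also \citet{coin} and \citet{miy}.

In this paper we obtain the optimal rates in terms of the Fr\'echet parameters themselves. For bounded $\beta$-mixing data, our tests are asymptotically exact on every metric space. Under a variance inequality they are consistent as soon as
\[
\delta_n=d(\mu_1,\mu_2)+|V_1-V_2|\gg n^{-1/2},
\]
where $\mu_i$ and $V_i$ are the two Fr\'echet means and variances, and a change is located with error $O_p(\delta_n^{-2})$. We also test equality of the means with all other features unrestricted, and we prove matching impossibility results. The statistics differ from those of JZS, and a mixing condition replaces their assumed invariance principle.

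Several ingredients come from earlier work. Learning a direction on one part of a series and self-normalizing on the rest is due to \citet{zs24} and \citet{zzs}. Our direction is built from the contaminated variances of \citet{dm20}. Self-normalizers that are invariant under changes of clock were proposed by \citet{hm}, in whose work the drawdown also appears. Our test of the means combines the out-of-sample criterion comparison of \citet{tk} with the block sign argument of \citet{hulc}.

Section \ref{sec:pre} states the assumptions. Section \ref{sec:two} treats two samples, Section \ref{sec:cp} treats change points, and Section \ref{sec:con} concludes. Proofs are in Appendix \ref{sec:proof} and examples in Appendix \ref{sec:ex}.

We write $Pf=\int f\,dP$ and $\|P-Q\|=\sup_A|P(A)-Q(A)|$. The letter $B$ denotes standard Brownian motion, and $C$ denotes constants that do not depend on $n$. The laws, and even the space, may depend on $n$. Our limit theorems are therefore uniform over all models that share the constants in the assumptions.

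\section{Preliminaries and Settings}\label{sec:pre}

Let $(\Omega,d)$ be a bounded Polish metric space, rescaled to have diameter at most one. Put $\ell_\omega(y)=d^2(y,\omega)$, so that $|\ell_\omega-\ell_{\omega'}|\le 2d(\omega,\omega')$. A Fr\'echet mean of a law $P$ is a minimizer of $\omega\mapsto P\ell_\omega$, and the infimum is the Fr\'echet variance.

For random elements $U,U'$ let $\beta(U,U')=\|P_{(U,U')}-P_U\otimes P_{U'}\|$. For a finite sequence $(Z_t)$ let $\beta(0)=1$ and $\beta(k)=\max_j\beta((Z_t)_{t\le j},(Z_t)_{t\ge j+k})$. We take $Z_t=(Y_t^{(1)},Y_t^{(2)})$ in Section \ref{sec:two} and $Z_t=Y_t$ in Section \ref{sec:cp}.

\begin{ass}\label{a:mix}
There are constants $C_0$ and $\lambda>1$ with $\beta(k)\le C_0k^{-\lambda}$ for all $k\ge1$.
\end{ass}

\begin{ass}\label{a:var}
There is a constant $K\in(0,1]$ such that every law $P$ on $\Omega$ has a point $\mu_P$ with
\begin{equation}\label{eq:vi}
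P\ell_\omega-P\ell_{\mu_P}\ge K d^2(\omega,\mu_P)\qquad\text{for all }\omega\in\Omega .
\end{equation}
\end{ass}

Our results on size use Assumption \ref{a:mix} only. Assumption \ref{a:var} is needed for power and estimation. It holds in bounded closed convex subsets of Hadamard spaces of any dimension, which covers the four examples of JZS, and in some positively curved spaces; see Appendix \ref{sec:ex}.

By contrast, the expansion in Assumption 2.5 of JZS is rigid. Averaging it over $t$ and letting $n\to\infty$ gives the exact identity
\begin{equation}\label{eq:rigid}
P\ell_\omega-P\ell_{\mu_P}=K_d\,d^2(\omega,\mu_P)
\end{equation}
near $\mu_P$, for their constant $K_d$. This already fails for the uniform law on the tips of a tripod, whose Fr\'echet function grows linearly at the center.

The following bound replaces both that expansion and entropy conditions.

\begin{prop}\label{p:stab}
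Suppose Assumptions \ref{a:mix} and \ref{a:var} hold. Let $\hat P$ be the empirical law of $m$ consecutive observations of one series, all with law $P$. With $\mu=\mu_P$ and $\hat\mu=\mu_{\hat P}$,
\[
\E\{P\ell_{\hat\mu}-P\ell_\mu\}+\E\{\hat P\ell_\mu-\hat P\ell_{\hat\mu}\}\le\frac{48}{Km}\sum_{k\ge0}\beta(k).
\]
Both differences are nonnegative. Moreover, $d(\hat\mu,\mu)$ and $\hat P\ell_{\hat\mu}-P\ell_\mu$ are $O_p(m^{-1/2})$.
\end{prop}

The proof is a stability argument in the tradition of \citet{be} and \citet{mr}. Dimension-free bounds for Fr\'echet means were obtained in this way by \citet{bs} for independent data, and by \citet{rs} under coupling conditions on the dependence.

\section{Two-Sample Testing}\label{sec:two}

We observe $(Y_t^{(1)},Y_t^{(2)})$, $t=1,\dots,n$, and allow dependence between the two series. If their lengths differ, $n$ is the shorter length. We consider two null hypotheses:
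\begin{align*}
\HH_0&:\ Y_t^{(1)}\text{ and }Y_t^{(2)}\text{ have the same law for each }t;\\
\HH_0^\mu&:\ \text{a single point is a Fr\'echet mean of every }Y_t^{(i)} .
\end{align*}
Under the alternative $\HH_a$, each $Y_t^{(i)}$ has law $P_i$, with Fr\'echet mean $\mu_i$ and variance $V_i$. As above, $\delta_n=d(\mu_1,\mu_2)+|V_1-V_2|$.

\subsection{Test Statistics}

The first $m$ pairs form a pilot sample, where $m/n$ tends to a limit in $(0,1)$. Let $\hat\mu_i$ be the Fr\'echet mean of the $i$th pilot series and let $\hat V_i=m^{-1}\sum_{t\le m}d^2(Y_t^{(i)},\hat\mu_i)$. When Assumption \ref{a:var} is not imposed, $\hat\mu_i$ may be any measurable function of the pilot sample. Define the score
\begin{equation}\label{eq:score}
\hat f(y)=\frac{(1+\hat V_1)\,d^2(y,\hat\mu_2)-(1+\hat V_2)\,d^2(y,\hat\mu_1)}{\hat\delta},\qquad
\hat\delta=d(\hat\mu_1,\hat\mu_2)+|\hat V_1-\hat V_2| ,
\end{equation}
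with $\hat f=\ell_{\hat\mu_1}$ if $\hat\delta=0$. The numerator equals $(1+\hat V_1)(\ell_{\hat\mu_2}-\ell_{\hat\mu_1})+(\hat V_1-\hat V_2)\ell_{\hat\mu_1}$, so $|\hat f|\le4$. Thus the noise in the score stays bounded, while its signal $\Delta_n=P_1\hat f-P_2\hat f$ turns out to be at least linear in $\delta_n$.

Put $m'=m+\lceil\log n\rceil$, $N=n-m'$ and $\epsilon_n=1/\log n$. Let $\zeta_t$ be independent symmetric random signs, independent of the data. Our first statistic is
\begin{equation}\label{eq:D}
D_n=\frac{\max_{0\le k\le N}S_k}{\max_{0\le j\le k\le N}(S_j-S_k)},\qquad
S_k=\sum_{t=m'+1}^{m'+k}\big\{\hat f(Y_t^{(1)})-\hat f(Y_t^{(2)})+\epsilon_n\zeta_t\big\},
\end{equation}
with $0/0=0$. The self-normalizer is the largest drawdown of the partial sums. An upward drift cannot increase it, and a change of clock does not affect it. The vanishing term $\epsilon_n\zeta_t$ only guards against a degenerate score.

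To test $\HH_0^\mu$, fix an integer $q$. Take consecutive blocks $I_1,\dots,I_q$ of length $L=\lfloor N/q\rfloor$, starting at $m'+1$, and define
\begin{equation}\label{eq:G}
G_n=\min_{j\le q}\ \inf_{\omega\in\Omega}\ \sum_{i=1}^2\Big[\sum_{t\in I_j}\big\{d^2(Y_t^{(i)},\omega)-d^2(Y_t^{(i)},\hat\mu_i)\big\}-\epsilon_n\sqrt n\,d(\omega,\hat\mu_i)\Big].
\end{equation}
We reject when $G_n>0$, that is, when in every block the two pilot means fit better than any common center does. This test is not randomized.

\subsection{Asymptotic Theory}

For a function $x$ on an interval, let $M(x)=\sup_r x(r)$, $R(x)=\sup_{r\le s}\{x(r)-x(s)\}$ and $\Psi(x)=M(x)/R(x)$. Let $\mathcal D$ be $\Psi$ applied to $B$ on $[0,1]$. For a nonrandom function $f$, let $s_n^2(f)$ be the variance of $\sum_{t>m'}\{f(Y_t^{(1)})-f(Y_t^{(2)})\}$.

\begin{thm}\label{t:null}
Suppose Assumption \ref{a:mix} holds. Under $\HH_0$ we have $D_n\to_d\mathcal D$, where
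\begin{equation}\label{eq:law}
\PP(\mathcal D>c)=c\int_0^\infty\tanh(h/2)\,e^{-ch\coth h}\,dh,\qquad c>0 .
\end{equation}
The terms $\epsilon_n\zeta_t$ may be omitted if $\PP\{s_n^2(\hat f)\ge n\epsilon_n^2\}\to1$.
\end{thm}

Numerical integration gives a 5\% critical value of about $2.76$. The theorem requires neither stationarity nor the existence of a Fr\'echet mean. For an exact limit, some randomization or nondegeneracy is unavoidable, since the data could be constant.

\begin{thm}\label{t:power}
Suppose Assumption \ref{a:mix} and $\HH_a$ hold.
\begin{itemize}
\item[(i)] If Assumption \ref{a:var} holds and $\sqrt n\,\delta_n\to\infty$, then $D_n\to_p\infty$.
\item[(ii)] If the sequence of pairs is stationary, then for every $c>0$,
\[
\PP(D_n>c)=\E\,\pi_c(\theta_n)+o(1),\qquad \theta_n=\frac{N\Delta_n}{\{s_n^2(\hat f)+N\epsilon_n^2\}^{1/2}},
\]
where $\pi_c(\theta)$ is the probability that $\Psi$ of $\{B(r)+\theta r\}_{r\in[0,1]}$ exceeds $c$.
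\end{itemize}
\end{thm}

Part (i) improves the detection boundary for the mean from $n^{-1/4}$ to $n^{-1/2}$, and keeps the boundary $n^{-1/2}$ for the variance. Part (ii) describes the power along any sequence of alternatives, including those on the boundary.

\begin{rem}\label{r:jzs}
Part (i) uses Assumption \ref{a:var} only through \eqref{eq:vi} for $P_1$ and $P_2$, and through the pilot bounds $P_i\ell_{\hat\mu_i}-V_i=O_p(n^{-1})$ and $\hat V_i-V_i=O_p(n^{-1/2})$. For local alternatives, \eqref{eq:vi} is needed only near the means. These facts also follow from the assumptions of JZS, imposed uniformly along the alternatives, by \eqref{eq:rigid} and their Lemmas A.1 and A.2. For mixing data, the improved boundary therefore holds in their setting as well.
\end{rem}

\begin{thm}\label{t:mean}
Suppose Assumption \ref{a:mix} holds. Under $\HH_0^\mu$, $\limsup_n\PP(G_n>0)\le2^{-q}$. If Assumption \ref{a:var} and $\HH_a$ hold and $\sqrt n\,d(\mu_1,\mu_2)\to\infty$, then $G_n\to_p\infty$.
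\end{thm}

For example, $q=5$ gives a test of asymptotic level 5\%. Under $\HH_0^\mu$ the laws may differ between the series and vary arbitrarily over time, and their means need not be unique.

One may ask for a faster rate, for power without the geometric assumption, or for an exact test of $\HH_0^\mu$. None of these is possible, even for independent data. Below, $\phi(P,Q)$ is the rejection probability of a possibly randomized test when the two samples are independent and consist of $n$ i.i.d.\ draws from $P$ and $Q$, respectively.

\begin{thm}\label{t:lower}
\leavevmode
\begin{itemize}
\item[(i)] Let $\Omega$ satisfy Assumption \ref{a:var} and contain points $x\ne y$. For every integer $J\ge1$ there are laws $P,Q$ with $d(\mu_P,\mu_Q)\ge d(x,y)/J$ such that every test satisfies $\phi(P,Q)\le\phi(P,P)+\pi\sqrt n/(2J)$.
\item[(ii)] Let $1\ge r_n\downarrow0$. There is a compact space $\Omega$ with the following property. For every $n\ge2$ and every test there are laws $P,Q$, both satisfying \eqref{eq:vi} with $K=1/4$, such that $d(\mu_P,\mu_Q)=r_n$ and $\phi(P,Q)\le\phi(P,P)+1/n$.
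\item[(iii)] Let $\Omega$ be the tripod, which satisfies Assumption \ref{a:var}. Suppose tests $\phi_n$ satisfy $\phi_n(P_n,Q_n)\to\alpha$ whenever $\mu_{P_n}=\mu_{Q_n}$ for all $n$. Then $\phi_n(P_n,Q_n)\to\alpha$ also along some sequence with $\sqrt n\,d(\mu_{P_n},\mu_{Q_n})\to\infty$.
\end{itemize}
\end{thm}

Taking $J$ to be a large multiple of $\sqrt n$ in (i) shows that $n^{-1/2}$ is optimal in each such space. By (ii), compactness and quadratic growth at the true laws guarantee no rate at all. By (iii), a test with the guarantees of Theorem \ref{t:mean} cannot be asymptotically exact on all of $\HH_0^\mu$.

\section{Change-Point Test}\label{sec:cp}

We now observe one series $Y_1,\dots,Y_n$. Here $\HH_0$ states that all $Y_t$ have the same law, and $\HH_0^\mu$ that they share a Fr\'echet mean. Fix $\eta\in(0,1/6)$. The alternative is
\[
\HH_a:\quad Y_t\sim P_1\ \text{ for }t\le k^*,\qquad Y_t\sim P_2\ \text{ for }t>k^*,\qquad 3\eta n\le k^*\le(1-3\eta)n .
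\]

\subsection{Test Statistics}

Fold the series at its midpoint by setting $Y_t^{(1)}=Y_t$ and $Y_t^{(2)}=Y_{n+1-t}$ for $t\le n/2$. Use a pilot sample of $m=\lfloor\eta n\rfloor$ pairs. Let $SN_n$ be the statistic \eqref{eq:D} computed from all folded pairs, and let $G_n^{\rm cp}$ be the statistic \eqref{eq:G} computed from the first $3m$ pairs. Wherever the change lies, the folded partial sums drift upward and then level off, so the drift does not inflate the drawdown.

To locate the change, put $m'=m+\lceil\log n\rceil$. Let $\bar f_1$ and $\bar f_2$ be the averages of $\hat f(Y_t)$ over the first $m$ and the last $m$ indices of $\{m'+1,\dots,n-m'\}$. Let $\hat k$ be the smallest maximizer of
\[
\Lambda(k)=\sum_{t=m'+1}^{k}\Big\{\hat f(Y_t)-\frac{\bar f_1+\bar f_2}{2}\Big\},\qquad m'\le k\le n-m' .
\]
This is a least squares estimator in the spirit of \citet{bai}, applied to the scores.

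\subsection{Asymptotic Theory}

\begin{thm}\label{t:cp}
Suppose Assumption \ref{a:mix} holds.
\begin{itemize}
\item[(i)] Under $\HH_0$, $SN_n\to_d\mathcal D$. Under $\HH_0^\mu$, $\limsup_n\PP(G_n^{\rm cp}>0)\le2^{-q}$.
\item[(ii)] Under Assumption \ref{a:var} and $\HH_a$, we have $SN_n\to_p\infty$ if $\sqrt n\,\delta_n\to\infty$, and $G_n^{\rm cp}\to_p\infty$ if $\sqrt n\,d(\mu_1,\mu_2)\to\infty$.
\end{itemize}
\end{thm}

For a nonrandom $f$, let $\sigma_{i,n}^2(f)$ be $m$ times the variance of the average $\bar f_i$ computed with $f$ in place of $\hat f$.

\begin{thm}\label{t:loc}
Suppose Assumptions \ref{a:mix} and \ref{a:var} and $\HH_a$ hold, and $\sqrt n\,\delta_n\to\infty$.
\begin{itemize}
\item[(i)] We have $\hat k-k^*=O_p(\delta_n^{-2})$.
\item[(ii)] Suppose also that the segments before and after $k^*$ are each stationary, that $\Delta_n\to_p0$, and that $\sigma_{i,n}(\hat f)\to_p\sigma_i>0$ for $i=1,2$. Then
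\[
(\bar f_1-\bar f_2)^2(\hat k-k^*)\to_d\arg\max_{s\in\mathbb R}Z(s),\qquad
Z(s)=\begin{cases}\sigma_1B_1(-s)-|s|/2,&s\le0,\\ \sigma_2B_2(s)-|s|/2,&s>0,\end{cases}
\]
where $B_1$ and $B_2$ are independent standard Brownian motions.
\end{itemize}
The rate in (i) is optimal. Let $\Omega$ be a fixed space with at least two points that satisfies Assumption \ref{a:var}, and let $r_n\to0$ with $nr_n^2\to\infty$. There is $c>0$ such that, for large $n$, every estimator $\tilde k$ has $\PP(|\tilde k-k^*|\ge cr_n^{-2})\ge1/4$ in some model in $\HH_a$ with independent data and $d(\mu_1,\mu_2)\ge r_n$.
\end{thm}

Theorem 4.3 of JZS gives consistency without a rate, for a fixed change in the variance. Part (i) also covers a change in the mean alone, and it gives $\hat k-k^*=O_p(1)$ for any fixed change in either parameter.

\section{Conclusion}\label{sec:con}

For bounded mixing data in a space with a variance inequality, Fr\'echet means can be compared, and their changes located, at the same rates as Euclidean means. The dimension of the space plays no role, and the validity of the tests does not depend on its geometry.

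Our optimality statements concern rates, not constants. Splitting and folding the sample cost some efficiency, $G_n$ can be quite conservative, and we have not studied finite-sample behavior. We also do not treat unbounded data, changes near the ends of the sample, or multiple changes. For unbounded data and multiple changes in spaces of strong negative type, see \citet{zzs}.

\appendix

\section{Technical Proofs}\label{sec:proof}

\subsection{Auxiliary Lemmas}

Replacing $(U,U')$ by an independent pair with the same marginals changes the expectation of a function bounded by $b$ by at most $2b\,\beta(U,U')$. We use this repeatedly. In the first two lemmas, Assumption \ref{a:mix} holds, $\xi_t$ is a centered function of $Z_t$ with $|\xi_t|\le b$, and $T_k=\xi_1+\dots+\xi_k$.

\begin{lem}\label{l:mix}
(a) The $\beta$-coefficient between $(Z_u)_{s\le u\le t}$ and $(Z_u:u\le s-k\text{ or }u\ge t+k)$ is at most $3\beta(k)$.

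(b) We have $|\E\xi_s\xi_t|\le2b^2\beta(|t-s|)$ and $\E\max_{k\le N}T_k^2\le Cb^2N$.
\end{lem}

\begin{proof}
(a) Call the left, middle and right parts $U_1,U_2,U_3$. Successively make $U_1$ independent of $(U_2,U_3)$, make $U_2$ independent of $U_3$, and restore the joint law of $(U_1,U_3)$. Each step costs at most $\beta(k)$ in total variation.

(b) The covariance bound is immediate and gives $\E T_N^2\le Cb^2N$. For the maximum we follow \citet{rio}. Let $T_k^*=\max(0,T_1,\dots,T_k)$. Then $(T_k^*)^2-(T_{k-1}^*)^2\le2T_k(T_k^*-T_{k-1}^*)$. Summation by parts and the bound $2T_NT_N^*\le(T_N^*)^2/2+2T_N^2$ give
\[
(T_N^*)^2\le4T_N^2-4\sum_{j<k\le N}\xi_k(T_j^*-T_{j-1}^*).
\]
The increment $T_j^*-T_{j-1}^*$ lies in $[0,b]$ and depends only on $Z_1,\dots,Z_j$. Hence each summand has expectation at most $2b^2\beta(k-j)$ in absolute value. Apply the same argument to $-\xi_t$.
\end{proof}

\begin{lem}\label{l:gauss}
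Let $b$ be fixed and $N\le n$. There are $\gamma>0$, depending only on $\lambda$, and nonrandom numbers $0=v_0\le\dots\le v_N$ with
\[
\max_k|v_k-\Var\,T_k|+\max_k(v_k-v_{k-1})=O(n^{1-\gamma}),
\]
such that, on a suitable probability space, $\max_k|T_k-B(v_k)|=O_p(n^{1/2-\gamma})$. If $(\xi_t)$ is stationary, then also $\max_k|v_k-kv_N/N|=O(n^{1-\gamma})$.
\end{lem}

\begin{proof}
Choose $a\in(0,1/8)$ with $1/2+a<\lambda(1/2-2a)$, and choose $0<\gamma<\min\{a/2,(\lambda-1)(1/2-2a)\}$. Divide time alternately into long blocks of length $p=\lfloor n^{1/2-a}\rfloor$ and short blocks of length $r=\lfloor n^{1/2-2a}\rfloor$. Let $U_j$ be the sum over the $j$th long block. Let $j(k)$ be the number of long blocks completed by time $k$, and put $v_k=\sum_{j\le j(k)}\E U_j^2$. By Lemma \ref{l:mix}(b), $v_k-v_{k-1}\le Cp$, $v_N\le Cn$, and
\[
|\Var\,T_k-v_k|\le C\Big(\frac{nr}{p}+p+n\sum_{h>r}\beta(h)\Big)=O(n^{1-\gamma}).
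\]
Applying the same lemma to the at most $nr/p$ terms in short blocks gives
\[
\max_k\Big|T_k-\sum_{j\le j(k)}U_j\Big|=O_p\big(\sqrt{nr/p}+p\big)=O_p(n^{1/2-\gamma}).
\]

By the coupling lemma of \citet{berbee}, there are independent $U_j'$, distributed as $U_j$, with $\PP(U_j'\ne U_j)\le\beta(r)$. Since $(n/p)\beta(r)\to0$, we may replace all $U_j$ by $U_j'$.

Skorokhod's embedding \citep[Theorem 37.6]{bil}, applied successively, gives $U_1'+\dots+U_j'=B(\tau_j)$. The increments $\tau_j-\tau_{j-1}$ are independent, with mean $\E U_j^2$ and second moment at most $4\E U_j^4\le4b^2p^2\E U_j^2$. Kolmogorov's inequality gives $\max_j|\tau_j-\E\tau_j|=O_p(p\sqrt n)=O_p(n^{1-a})$. By the Brownian modulus of continuity,
\[
\max_j|B(\tau_j)-B(\E\tau_j)|=O_p\big(n^{1/2-a/2}\sqrt{\log n}\big),
\]
which proves the approximation.

In the stationary case, let $\sigma^2$ be the sum of the autocovariances at lags $|h|<N$. Then
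\begin{equation}\label{eq:lrv}
|\Var\,T_k-k\sigma^2|\le C\sum_{h\ge1}\min(h,k)\beta(h)\le Ck^{1-\gamma},\qquad k\le N,
\end{equation}
because $\lambda-\gamma>1$. The last claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:stab}]
Adding \eqref{eq:vi} for two laws $Q$ and $Q'$ gives
\[
2Kd^2(\mu_Q,\mu_{Q'})\le(Q-Q')(\ell_{\mu_{Q'}}-\ell_{\mu_Q}).
\]
Hence the empirical mean is a continuous function of the data. It also follows that changing one of $m$ data points moves the empirical mean by at most $2/(Km)$.

Call the observations $X_1,\dots,X_m$. Let $\hat\mu_{t,k}$ be their empirical mean after every $X_s$ with $|s-t|<k$ has been replaced by $\mu$. Then $\hat\mu_{t,0}=\hat\mu$ and $\hat\mu_{t,m}=\mu$, so
\[
\ell_{\hat\mu}-\ell_\mu=\sum_{k=0}^{m-1}h_{t,k},\qquad h_{t,k}=\ell_{\hat\mu_{t,k}}-\ell_{\hat\mu_{t,k+1}} .
\]
At most two points change at each step, so $|h_{t,k}|\le8/(Km)$. The function $h_{t,k}$ depends only on the $X_s$ with $|s-t|\ge k$. Lemma \ref{l:mix}(a), or the trivial bound when $k=0$, therefore gives
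\[
\big|\E\,Ph_{t,k}-\E\,h_{t,k}(X_t)\big|\le\frac{48\beta(k)}{Km}.
\]
Summing over $k$ and averaging over $t$ proves the inequality. The remaining claims follow from \eqref{eq:vi} and from $(\hat P-P)\ell_\mu=O_p(m^{-1/2})$.
\end{proof}

\begin{lem}\label{l:drift}
Suppose Assumptions \ref{a:mix} and \ref{a:var} hold, the pilot observations have laws $P_1$ and $P_2$, and $\sqrt n\,\delta_n\to\infty$. Then $\PP(\Delta_n\ge K\delta_n/4)\to1$.
\end{lem}

\begin{proof}
Put $v=V_1-V_2$ and $\rho=d(\mu_1,\mu_2)$. Define the nonnegative quantities $e_i=P_i\ell_{\hat\mu_i}-V_i$ and $E_i=P_i\ell_{\hat\mu_{3-i}}-V_i$. Proposition \ref{p:stab} gives $e_i=O_p(n^{-1})$, $\hat V_1-\hat V_2=v+O_p(n^{-1/2})$ and $\hat\delta/\delta_n\to_p1$. By \eqref{eq:vi},
\[
E_i\ge Kd^2(\hat\mu_{3-i},\mu_i)\ge K\rho^2-O_p(\rho n^{-1/2}).
\]
On the event $\hat\delta>0$, the definition \eqref{eq:score} now gives
\begin{align*}
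\hat\delta\,\Delta_n&=(1+\hat V_1)(v+E_1-e_2)-(1+\hat V_2)(v+e_1-E_2)\\
&\ge(\hat V_1-\hat V_2)v+E_1+E_2-2(e_1+e_2)\\
&\ge v^2+2K\rho^2-O_p(\delta_nn^{-1/2}+n^{-1}).
\end{align*}
Since $v^2+2K\rho^2\ge K\delta_n^2/2$ and the error term is $o_p(\delta_n^2)$, the claim follows.
\end{proof}

\paragraph{Freezing the pilot.}
The pilot sample is separated from the other observations that we use by a gap of length tending to infinity. By Assumption \ref{a:mix} and Lemma \ref{l:mix}(a), treating the two parts as independent changes every probability by $o(1)$. We may then condition on the pilot. A conditional limit holds uniformly over given sets of pilot values if it holds along every nonrandom sequence of values from those sets. We may therefore treat $\hat\mu_i$ and $\hat f$ as nonrandom, and restrict them to sets of probability tending to one. We call this freezing the pilot.

\subsection{Proof of Theorems in Section \ref{sec:two}}

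\subsubsection*{Proof of Theorem \ref{t:null}}

Freeze the pilot. The summands of $S_k$ are bounded and centered, and adjoining the signs $\zeta_t$ does not change the mixing coefficients. Moreover, $\Var\,S_N\ge N\epsilon_n^2$. This bound also holds without the signs under the stated condition.

Apply Lemma \ref{l:gauss}. Since $n^\gamma\epsilon_n^2\to\infty$, we have $v_N/\Var\,S_N\to1$, and the grid $\{v_k/v_N\}$ of $[0,1]$ has mesh tending to zero. With the standard Brownian motion $W(u)=B(v_Nu)/\sqrt{v_N}$,
\begin{equation}\label{eq:approx}
\max_k\big|S_k/\sqrt{v_N}-W(v_k/v_N)\big|\to_p0 .
\end{equation}
Both $M$ and $R$ are Lipschitz in the supremum norm. Restricting $W$ to the grid changes them by at most twice the modulus of continuity of $W$ at the mesh. As $R(W)>0$ almost surely, $D_n=\Psi(W)+o_p(1)$.

For \eqref{eq:law} we use a classical computation; compare \citet{taylor}. By scaling, we may run $B$ until an independent exponential time of rate $1/2$, at which it is killed. The excursions of $B$ below its running maximum, indexed by the level of the maximum, form a Poisson process \citep[Chapter XII]{ry}. Excursions that reach depth $h$ or are killed occur at rate $\coth h$. Those that reach depth $h$ before being killed occur at rate $1/\sinh h$. The difference of these rates is $\tanh(h/2)$, so
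\[
\PP(M\in du,\ R<h)=\tanh(h/2)\,e^{-u\coth h}\,du .
\]
Setting $h=u/c$ and integrating over $u$ gives \eqref{eq:law}. In particular, $\mathcal D$ has no atom in $(0,\infty)$. \qed

\subsubsection*{Proof of Theorem \ref{t:power}}

Freeze the pilot and write $S_k=k\Delta_n+T_k$. By Lemma \ref{l:mix}(b), $H=\max_k|T_k|=O_p(\sqrt n)$.

(i) By Lemma \ref{l:drift} we may assume $\Delta_n\ge K\delta_n/4$. The drift is then nondecreasing, so the denominator of $D_n$ is at most $2H$. The numerator is at least $N\Delta_n-H$. Hence $D_n\to_p\infty$.

(ii) The approximation \eqref{eq:approx} holds for $T_k$. By stationarity, $v_k/v_N$ may be replaced there by $k/N$. Pass to a subsequence along which $\theta_n\to\theta\in[-\infty,\infty]$.

If $\theta$ is finite, $D_n$ converges in law to $\Psi$ of $B(r)+\theta r$. By the Cameron--Martin theorem, this limit has no atom at $c$. Thus $\PP(D_n>c)$ and $\pi_c(\theta_n)$ both tend to $\pi_c(\theta)$. If $\theta=\infty$, both tend to one by the argument for (i). If $\theta=-\infty$, the normalized maximum is $O_p(1)$ and the normalized drawdown diverges, so both tend to zero. Hence $\PP(D_n>c)-\pi_c(\theta_n)\to0$ uniformly in the frozen pilot. Taking expectations finishes the proof. \qed

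\subsubsection*{Proof of Theorem \ref{t:mean}}

Under $\HH_0^\mu$, let $\mu$ be a common mean. Freeze the pilot and put $\rho=d(\mu,\hat\mu_1)+d(\mu,\hat\mu_2)$. If $\rho=0$, the choice $\omega=\mu$ shows that $G_n\le0$. Otherwise, the variables
\[
\chi_t=\rho^{-1}\sum_{i=1}^2\big\{\ell_\mu(Y_t^{(i)})-\ell_{\hat\mu_i}(Y_t^{(i)})\big\}
\]
satisfy $|\chi_t|\le2$ and $\E\chi_t\le0$. Taking $\omega=\mu$ in \eqref{eq:G}, we see that $G_n>0$ implies
\[
\sum_{t\in I_j}(\chi_t-\E\chi_t)>\epsilon_n\sqrt n\qquad\text{for all }j\le q .
\]
By Lemma \ref{l:gauss}, outside an event of probability $o(1)$ this forces $B(v_{jL})>B(v_{(j-1)L})$ for all $j\le q$. These $q$ events are independent, and each has probability at most $1/2$.

Under the alternative, let $\hat\mu_{ij}$ be the empirical mean of series $i$ over $I_j$, and put
\[
A_{ij}=\sum_{t\in I_j}(\ell_{\hat\mu_i}-\ell_{\mu_i})(Y_t^{(i)})+\sum_{t\in I_j}(\ell_{\mu_i}-\ell_{\hat\mu_{ij}})(Y_t^{(i)}).
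\]
The second sum is $O_p(1)$ by Proposition \ref{p:stab}. With the pilot frozen, the first sum has mean $L(P_i\ell_{\hat\mu_i}-V_i)$ and variance at most $CLd^2(\hat\mu_i,\mu_i)$. Both are $O_p(1)$ by the same proposition, so $A_{ij}=O_p(1)$.

Now apply \eqref{eq:vi} to the empirical law of the block. For every $\omega$, the $i$th bracket in \eqref{eq:G} is at least
\[
KLd^2(\omega,\hat\mu_{ij})-\epsilon_n\sqrt n\,\{d(\omega,\hat\mu_{ij})+d(\hat\mu_{ij},\hat\mu_i)\}-A_{ij}.
\]
Put $u=\sqrt n\sum_id(\omega,\hat\mu_{ij})$. Since $d(\hat\mu_{ij},\hat\mu_i)=O_p(n^{-1/2})$, the sum of the two brackets is at least
\[
\frac{KL}{2n}u^2-\epsilon_nu-O_p(1),
\]
where the last term does not depend on $\omega$. Finally, $u\ge\sqrt n\,d(\hat\mu_{1j},\hat\mu_{2j})\to_p\infty$, and $L/n$ has a positive limit. Hence $G_n\to_p\infty$. \qed

\subsubsection*{Proof of Theorem \ref{t:lower}}

(i) For $j=0,\dots,J$, let $Q_j$ put mass $\cos^2(j\pi/(2J))$ at $x$ and the remaining mass at $y$. The means of $Q_0$ and $Q_J$ are $x$ and $y$. By the triangle inequality, some consecutive pair $P=Q_j$, $Q=Q_{j+1}$ has means at distance at least $d(x,y)/J$. The Hellinger affinity of this pair is $\cos(\pi/(2J))$. Hence, for every $k$,
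\begin{equation}\label{eq:tv}
\|P^{\otimes k}-Q^{\otimes k}\|\le\big\{1-\cos^{2k}(\pi/(2J))\big\}^{1/2}\le\frac{\pi\sqrt k}{2J}.
\end{equation}
Take $k=n$.

(ii) For each $n\ge2$, choose a prime $p\ge n^3$. Let $\Omega_n$ consist of the plane $\mathbb F_p^2$, an extra point $o$, and the polynomials $\psi$ over $\mathbb F_p$ of degree less than $n$. Distinct points of $\Omega_n$ are at distance $r_n$, with two exceptions for points $z$ of the plane:
\[
d(z,o)=r_n/\sqrt2,\qquad d(z,\psi)=r_n/2\ \text{ if $z$ lies on the graph of }\psi .
\]
This is a metric, because all nonzero distances lie in $[r_n/2,r_n]$.

Let $\Omega$ be the disjoint union of the $\Omega_n$ and a point $\infty$. Place each point of $\Omega_n$ at distance $r_n$ from $\infty$ and from all points of $\Omega_{n'}$ with $n'>n$. In a triangle that is not contained in one piece, the two longest sides are equal. Thus $\Omega$ is a metric space, and it is compact because $r_n\to0$.

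Let $P$ be uniform on the plane of $\Omega_n$, and let $Q_\psi$ be uniform on the graph of $\psi$. The Fr\'echet function of $P$ equals $r_n^2/2$ at $o$ and is at least $3r_n^2/4$ elsewhere on $\Omega_n$. Two distinct graphs share fewer than $n$ points. Hence the Fr\'echet function of $Q_\psi$ equals $r_n^2/4$ at $\psi$ and is at least $r_n^2/2$ elsewhere on $\Omega_n$. At any $\omega\notin\Omega_n$, both functions equal $d^2(\omega,o)=d^2(\omega,\psi)\ge r_n^2$. Therefore \eqref{eq:vi} holds with $K=1/4$, and the means $o$ and $\psi$ are at distance $r_n$.

Now draw $\psi$ uniformly. Its values at $n$ distinct arguments are independent and uniform. The average of $Q_\psi^{\otimes n}$ over $\psi$ thus agrees with $P^{\otimes n}$ on samples whose first coordinates are distinct. The two measures are consequently within $\binom n2/p\le1/n$ in total variation. So $\phi(P,Q_\psi)\le\phi(P,P)+1/n$ for some $\psi$.

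(iii) The tripod consists of three segments of length $1/2$ joined at a center. For $|h|\le\sqrt n/2$, let $Q_h$ put mass $1/2+h/\sqrt n$ on the first tip and divide the rest equally between the other two tips. Its mean is the center if $h\le0$. If $h>0$, its mean lies on the first leg at distance $h/\sqrt n$ from the center.

Under $Q_0$, the likelihood ratio $dQ_h/dQ_0$ takes the values $1\pm2h/\sqrt n$ with equal probability. Hence $g_n(h)=\phi_n(Q_0,Q_h)$ is a polynomial in $h$. By the Cauchy--Schwarz inequality, for complex $h$,
\[
|g_n(h)|\le(1+4|h|^2/n)^{n/2}\le e^{2|h|^2}.
\]
By hypothesis, $g_n(h)\to\alpha$ for each $h\le0$. Vitali's convergence theorem gives $g_n\to\alpha$ locally uniformly on $\mathbb C$. Thus $g_n(h_n)\to\alpha$ if $h_n\to\infty$ slowly enough. \qed

\subsection{Proof of Theorems in Section \ref{sec:cp}}

\subsubsection*{Proof of Theorem \ref{t:cp}}

By Lemma \ref{l:mix}(a), the folded pairs satisfy Assumption \ref{a:mix} with $3C_0$ in place of $C_0$. Part (i) then follows from Theorems \ref{t:null} and \ref{t:mean}.

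Under $\HH_a$, put $k_0=\min(k^*,n-k^*)\ge3m$. The folded pairs have marginals $P_1$ and $P_2$ for $t\le k_0$, and equal marginals for $t>k_0$. The claim about $G_n^{\rm cp}$ follows from Theorem \ref{t:mean}.

For $SN_n$, freeze the pilot with $\Delta_n\ge K\delta_n/4$, as Lemma \ref{l:drift} allows. The summands of $S_k$ have mean $\Delta_n$ up to time $k_0$ and mean zero afterwards. The drift is thus nondecreasing, and its final value is at least $m\Delta_n$ for large $n$. The proof of Theorem \ref{t:power}(i) now applies. \qed

\subsubsection*{Proof of Theorem \ref{t:loc}}

(i) Freeze the pilot with $\Delta=\Delta_n\ge K\delta_n/4$, and put $\xi_t=\hat f(Y_t)-\E\hat f(Y_t)$. For large $n$, the two averaging windows lie on opposite sides of $k^*$. Hence $\bar f_i=P_i\hat f+O_p(n^{-1/2})$. It follows that $(\bar f_1-\bar f_2)/\Delta\to_p1$ and
\[
u:=\tfrac12(\bar f_1+\bar f_2)-\tfrac12(P_1\hat f+P_2\hat f)=o_p(\Delta).
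\]
For $j\ge1$,
\begin{equation}\label{eq:walk}
\begin{aligned}
\Lambda(k^*+j)-\Lambda(k^*)&=\sum_{t=k^*+1}^{k^*+j}\xi_t-j(\Delta/2+u),\\
\Lambda(k^*-j)-\Lambda(k^*)&=-\sum_{t=k^*-j+1}^{k^*}\xi_t-j(\Delta/2-u).
\end{aligned}
\end{equation}
If $|u|\le\Delta/4$ and $|\hat k-k^*|\ge J$, then one of these two sums is at least $j\Delta/4$ in absolute value for some $j\ge J$. Apply Lemma \ref{l:mix}(b), forward and backward in time, on the ranges $2^lJ\le j<2^{l+1}J$. This gives
\[
\PP(|\hat k-k^*|\ge J)\le o(1)+\sum_{l\ge0}\frac{C\,2^{l+1}J}{(2^lJ\Delta/4)^2}\le o(1)+\frac{C}{J\Delta^2}.
\]
Therefore $\hat k-k^*=O_p(\Delta^{-2})$, which proves (i).

(ii) We may freeze the pilot so that, in addition, $\Delta\to0$ and $\sigma_{i,n}(\hat f)\to\sigma_i$. Fix $A>0$. Apply Lemma \ref{l:gauss}, with $\lceil A\Delta^{-2}\rceil=o(n)$ in place of $n$, on each side of $k^*$. By \eqref{eq:lrv}, a sum of $j\le m$ consecutive $\xi_t$ from segment $i$ has variance $j\sigma_{i,n}^2(\hat f)+O(j^{1-\gamma})$. The two sums in \eqref{eq:walk}, multiplied by $\Delta$ and evaluated at $j=\lfloor s\Delta^{-2}\rfloor$, therefore converge weakly on $[0,A]$ to Brownian motions with scales $\sigma_2$ and $\sigma_1$.

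These limits are independent. Indeed, deleting the $\lceil\Delta^{-1/2}\rceil$ terms just after $k^*$ changes the scaled sums by $O(\Delta^{1/2})$, and leaves a gap whose mixing coefficient tends to zero. Since $u=o_p(\Delta)$, the process
\[
s\mapsto\Delta\big\{\Lambda(k^*+\lfloor s\Delta^{-2}\rfloor)-\Lambda(k^*)\big\}
\]
converges weakly to $Z$, uniformly on compact sets. The limit is continuous, tends to $-\infty$ in both directions, and has an almost surely unique maximizer. By the proof of (i), $\Delta^2(\hat k-k^*)$ is tight. The argmax theorem \citep[Theorem 3.2.2]{vw} and $(\bar f_1-\bar f_2)/\Delta\to_p1$ give (ii).

For the lower bound, fix $x\ne y$ and put $J=\lfloor d(x,y)/r_n\rfloor$ and $l=\lfloor J^2/10\rfloor$. Take $P$ and $Q$ from \eqref{eq:tv}; their means are at distance at least $r_n$. Consider independent data that change from $P$ to $Q$ either at $\lfloor n/2\rfloor$ or at $\lfloor n/2\rfloor+l$. Both models lie in $\HH_a$ for large $n$, because $l=o(n)$. By \eqref{eq:tv}, their total variation distance is at most $\pi/(2\sqrt{10})<1/2$. The events that $\tilde k$ is at distance less than $l/2$ from the respective change point are disjoint. Their probabilities under the respective models therefore sum to at most $3/2$, so one of them is at most $3/4$. Finally, $l$ is of order $r_n^{-2}$. \qed

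\section{Examples}\label{sec:ex}

Suppose $\Omega$ is complete and any two points are joined by a geodesic $(\gamma_s)_{s\in[0,1]}$ such that, for all $y$,
\begin{equation}\label{eq:conv}
d^2(y,\gamma_s)\le(1-s)d^2(y,\gamma_0)+s\,d^2(y,\gamma_1)-Ks(1-s)d^2(\gamma_0,\gamma_1).
\end{equation}
Integrate \eqref{eq:conv} with respect to $P$. The case $s=1/2$ shows that minimizing sequences are Cauchy, so $\mu_P$ exists. Taking $\gamma_0=\mu_P$ and letting $s\downarrow0$ gives Assumption \ref{a:var}. Condition \eqref{eq:conv} is invariant under rescaling of $d$. It holds in bounded closed convex subsets of the following separable spaces.

\begin{itemize}
\item Hadamard spaces, with $K=1$ \citep{sturm}. These include Hilbert spaces, and hence the $L_2$, univariate Wasserstein, Frobenius and log-Euclidean examples of JZS. They also include metric trees, phylogenetic tree spaces, hyperbolic spaces, and covariance matrices with the affine-invariant metric. Some of them, such as quaternionic hyperbolic space, are not of negative type \citep{fh}.
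\item Complete CAT$(\kappa)$ spaces with $\kappa>0$, provided the subset has diameter less than $\pi/(2\sqrt\kappa)$ \citep[Proposition 3.1]{ohta}. Small spherical caps are an example.
\item The spaces $L^p$ with $1<p\le2$, with $K=p-1$ \citep{bcl}.
\end{itemize}

\end{document}
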